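# The sharp outlier threshold for exact community detection in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the generalized stochastic block model of Cai and Li, $n$ inliers follow a block model and $m$ outliers are attached to the graph by an adversary. Suppose that every community has at least $K$ nodes, and that the edge densities are at least $p$ within communities and at most $q$ between them. We determine how many outliers can be tolerated if every inlier is to be clustered correctly. There is an explicit $m_c=m_c(n,K,p,q)$ such that a polynomial-time procedure succeeds when $m\le m_c-\varepsilon K(p-q)$, while for $n\ge 3K$ no procedure succeeds when $m\ge m_c+\varepsilon K(p-q)$.

The only other assumption is the spectral condition $K(p-q)\ge C_\varepsilon\sqrt{nq+\log n}$, which does not involve $m$. The number of communities is unknown and may grow, their sizes may be arbitrarily unbalanced, and the graph may be sparse or dense. The admissible number of outliers exceeds that of Cai and Li by a factor of order $np/(K(p-q))$.

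## 1. Introduction

Networks in the social and biological sciences often consist of densely connected groups together with some nodes that fit no group. The standard model for the groups is the stochastic block model (SBM), and exact recovery under the SBM is well understood. Sharp thresholds were found by Abbe, Bandeira and Hall (2016) and Abbe and Sandon (2015). Semidefinite programming (SDP) attains them in many cases; see Hajek, Wu and Xu (2016), Agarwal et al. (2015) and Perry and Wein (2017). For many communities of size $K$, with densities $p>q$ and gap $\delta=p-q$, convex methods succeed when $K\delta\gtrsim\sqrt{Kp\log n}+\sqrt{nq}$; see Chen and Xu (2016).

Cai and Li (2015) added $m$ arbitrary outliers to this model. For $r$ communities of size at least $K$, their Theorem 3.1 states that an SDP with trace penalty $\alpha\ge3m$ clusters all inliers correctly if $Kp\ge C\log n$ and
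$$
\delta>C\Big(\sqrt{\frac{p\log n}{K}}+\frac{\alpha}{K}+\frac{\sqrt{nq}}{K}+\frac{m\sqrt r}{K}+\frac{nmp}{(\alpha-2m)K}\Big). \tag{1.1}
$$
For every choice of $\alpha$, this forces
$$
m\lesssim (K\delta)^2/(np). \tag{1.2}
$$
Qian, Chen and Minca (2019) extended the theorem to degree-corrected models, with the same restriction in the homogeneous case.

Later work on adversarial graphs has concentrated on partial recovery. Makarychev, Makarychev and Vijayaraghavan (2016) and Hopkins et al. (2026) treat corrupted edges, and Ding et al. (2023) obtain weak recovery with corrupted nodes. Liu and Moitra (2022) attain the minimax misclassification rate up to $O(m)$ additional errors when $r$ is bounded. Ding et al. (2025) do so for $r\le n^{0.001}$ equal communities, up to $\mathrm{poly}(r)\,m$ additional errors. In these last two papers the adversary may also choose which nodes to corrupt, but the error bounds do not give exact recovery of the remaining nodes. A subsequent majority vote should reach $m$ of order $K\delta$ for bounded $r$, although it would lose constant factors and powers of $r$. This leaves the following question.

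> How many arbitrary outliers are compatible with exact recovery of the inliers, and can this number be tolerated in polynomial time?

We answer both parts, including the leading constant, under the spectral condition that convex methods already require without outliers.

### 1.1. Generalized stochastic block model

Fix integers $n\ge2$, $1\le K\le n$ and $m\ge0$, and numbers $0<q<p<1$. Put $\delta=p-q$. The class $\mathcal G(n,K,p,q,m)$ consists of the following models.

The node set is $V=I\cup O$, with at most $n$ inliers in $I$ and at most $m$ outliers in $O$. The inliers are partitioned into communities $I_1,\dots,I_r$ of sizes $l_a\ge K$. Edges between inliers are independent, with probabilities at least $p$ inside communities and at most $q$ between them. Edges with an endpoint in $O$ are arbitrary and may depend on the inlier graph. The set $O$, the number $r$ and the sizes $l_a$ are unknown. In the notation of Cai and Li, $(K,p,q)$ are bounds on $(n_{\min},p^-,q^+)$.

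Let $A$ be the adjacency matrix. By the usual coupling, there is an SBM adjacency matrix $A^0$ on $I$, with densities exactly $p$ and $q$, such that
$$
A_{ij}\ge A^0_{ij}\ \text{ within communities},\qquad A_{ij}\le A^0_{ij}\ \text{ between communities}. \tag{1.3}
$$
Our positive results use only (1.3), so they also hold against the monotone adversary of Feige and Kilian (2001). A procedure achieves *exact recovery* if it outputs a partition of $V$ whose restriction to $I$ is $\{I_1,\dots,I_r\}$.

### 1.2. Organization of the paper

Section 2 describes the procedure. Section 3 states the threshold and compares it with (1.1). Section 4 discusses the limits of the results, and Section 5 contains the proofs.

## 2. Methodology

The procedure takes as input $A$, the parameters $(n,K,p,q)$, an accuracy $\varepsilon\in(0,1)$ and a tuning parameter $t>0$, whose choice is given in Section 3. It needs neither $r$ nor $m$. Define
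$$
p_t=-\frac1t\log(1-p+pe^{-t}),\qquad q_t=\frac1t\log(1-q+qe^{t}).
$$
As $t$ grows from $0$, $p_t$ decreases strictly from $p$, and $q_t$ increases strictly from $q$. We only use values of $t$ with $q_t<p_t$. Let $\lambda$ be the point of $[q_t,p_t]$ nearest to $1/2$, and put
$$
\bar\lambda=\max\{\lambda,1-\lambda\}=\max\{1-p_t,\;q_t,\;1/2\}.
$$
The last step compares sums of $A_{ij}-\lambda$ over different communities, and one outlier can change such a comparison by at most $\bar\lambda$. The main difficulty is to locate every community beforehand, since the outliers may be almost as numerous as a community.

We set $A_{ii}=A^0_{ii}=p$ and fix the constants
$$
\gamma=\frac{\varepsilon^2}{2000},\qquad \Lambda=\frac3\gamma,\qquad \eta=\gamma^8,\qquad \tau=\frac{\eta^2}{64},\qquad \theta=\frac{\eta\tau}{192}.
$$
Below, $J$ is the all-ones matrix, $\circ$ is the entrywise product, $\le$ is the entrywise order, and $\|\cdot\|$ is the operator or Euclidean norm. The set $V$ always consists of the nodes not yet removed.

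### 2.1. Convex optimization

At a scale $\kappa\ge K$, we solve the following SDP in symmetric matrices $Z,U,F,F',D$, a vector $w$ and a scalar $L\ge 0$:
$$
\begin{aligned}
\min\quad&3\kappa\sum_iw_i+\sum_{i,j}D_{ij}+\tau\kappa^2L\\
\text{subject to}\quad&Z\succeq0,\quad U\succeq0,\quad 0\le Z\le U,\quad U_{ii}\le L,\\
&F\le(A-pJ)\circ Z,\quad F'\ge(A-qJ)\circ(U-Z),\quad \|F\|,\|F'\|\le\theta\delta\kappa L,\\
&w\ge0,\quad D\ge0,\quad U_{ij}+D_{ij}+w_i+w_j\ge1.
\end{aligned}\tag{2.1}
$$
The matrix $Z$ marks pairs as together, and $U-Z$ marks them as apart. The first two lines of constraints define a cone. A solution may therefore superpose several explanations of the graph, each with its own set of outliers, and $L$ is their total weight. The variables $w$ and $D$ pay for nodes and pairs that remain unexplained.

From an optimal solution, define
$$
H_{ij}=\mathbf 1\{Z_{ij}\ge1/4\},\qquad N(j)=\{k:H_{jk}=1\},\qquad Q_{jj'}=N(j)\cap N(j').
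$$
The sets $Q_{jj'}$ are called *candidates*.

### 2.2. The clustering procedure

**Step 1: remove the large communities.** Let $\kappa$ run downward through the values $2^j\Lambda K$, from the smallest $j\ge0$ with $2^j\Lambda K\ge n$ to $j=0$. At each scale, solve (2.1) and look for a candidate $Q$ with
$$
|Q|\ge\kappa/2,\qquad \sum_{i,j\in Q}H_{ij}\ge0.9|Q|^2. \tag{2.2}
$$
If there is none, pass to the next scale. Otherwise put $B=\{i:|N(i)\cap Q|\ge|Q|/2\}$ and $h=\gamma\kappa\delta$. Over a unit vector $v_0$, vectors $v_i$ and a symmetric matrix $G$, with $Y_{ij}=\langle v_i,v_j\rangle$ and $y_i=Y_{ii}$, solve
$$
\begin{aligned}
\max\quad&\sum_iy_i\\
\text{subject to}\quad&\langle v_i,v_0\rangle=y_i,\qquad 0\le Y_{ij}\le y_i,\\
&\sum_{j\in B}(y_i-Y_{ij})+\sum_{j\notin B}Y_{ij}\le3\gamma\kappa\,y_i,\\
&G\le A\circ Y,\qquad G-pY\preceq h\operatorname{Diag}(y),\qquad (G-p_tY)\mathbf 1\ge-hy.
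\end{aligned}\tag{2.3}
$$
Output the set
$$
\Big\{i:\ \sum_jy_j\Big(A_{ij}-\frac{p_t+q_t}2\Big)>0\Big\} \tag{2.4}
$$
as a cluster, remove it from $V$, and repeat at the same scale. If this set is empty, declare failure.

**Step 2: locate the other communities.** Solve (2.1) with $\kappa=K$, and put $s=\gamma K$ and $m_0=K-6s$. For sets $S\subseteq\bar S\subseteq V$ and $\rho>0$, join $j$ and $j'$ if
$$
H_{jj'}=1\quad\text{and}\quad|S\setminus Q_{jj'}|+|Q_{jj'}\setminus\bar S|\le\rho.
$$
Let $\Gamma(S,\bar S,\rho)$ be the largest set in which every member is joined to at least $m_0+s$ members. It is found by repeatedly deleting nodes of smaller degree. For each candidate $Q$, compute
$$
T=\Gamma(Q,Q,m_0+2s)\ \subseteq\ \bar T=\Gamma(Q,Q,2m_0+4s).
$$
If $T\neq\emptyset$ and $|\bar T\setminus T|\le m_0+2s$, add $\Gamma(T,\bar T,m_0+3s)$ to a list. Go through the list, discarding each set whose symmetric difference with a previously kept set has size at most $m_0+4s$. Call the kept sets $\hat I_1,\hat I_2,\dots$. If the list is empty, output the remaining nodes as one cluster and stop.

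**Step 3: refine.** If $\delta\ge\varepsilon/32$, give node $i$ a label $c$ maximizing $\sum_{j\in\hat I_c}(A_{ij}-\lambda)$. Otherwise, over a unit vector $v_0$ and vectors $v_{ic}$, solve
$$
\begin{aligned}
\max\quad&\sum_{i,j}(A_{ij}-\lambda)\sum_c\langle v_{ic},v_{jc}\rangle\\
\text{subject to}\quad&\sum_cv_{ic}=v_0,\qquad\langle v_{ia},v_{jc}\rangle\ge0,\qquad\langle v_{ia},v_{ic}\rangle=0\quad(a\ne c),\\
&\sum_j\big|\big\langle v_{ia},\,v_{jc}-\mathbf 1\{j\in\hat I_c\}v_0\big\rangle\big|\le\frac{\varepsilon K}{12}\|v_{ia}\|^2\quad\text{for all }i,a,c,
\end{aligned}\tag{2.5}
$$
and give node $i$ a label $c$ maximizing $\|v_{ic}\|$.

Programs (2.3) and (2.5) are SDPs in the Gram matrices of the vectors. The procedure thus solves polynomially many SDPs of polynomial size. As is customary, we analyze their exact optimizers.

**Remark 2.1.** Several ingredients come from earlier work. Spectral constraints with a one-sided slack were used by Liu and Moitra (2022). Comparing an optimizer with its mixture with the planted solution is a device from list-decodable regression; see Karmalkar, Klivans and Kothari (2019) and Raghavendra and Yau (2020). Large clusters are removed first by Ailon, Chen and Xu (2013), and local refinement of a rough clustering is standard; see Gao et al. (2017).

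## 3. Theoretical guarantees

Define
$$
m^*=\sup_{t>0}\frac{\big[K(p_t-q_t)-t^{-1}\log n\big]_+}{\max\{1-p_t,\;q_t,\;1/2\}},\qquad m_c=\min\{K,m^*\}.
$$
Both theorems use the condition
$$
K\delta\ge C_\varepsilon\sqrt{nq+\log n}, \tag{3.1}
$$
where $C_\varepsilon$ is a sufficiently large constant depending only on $\varepsilon\in(0,1)$.

**Theorem 3.1.** *Suppose that (3.1) holds and that $m\le m_c-\varepsilon K\delta$. Let $t$ satisfy*
$$
K(p_t-q_t)-t^{-1}\log n\ge m\bar\lambda+\varepsilon K\delta/4. \tag{3.2}
$$
*Then, under every model in $\mathcal G(n,K,p,q,m)$, the procedure of Section 2 achieves exact recovery with probability at least*
$$
1-2/n-e^{-\varepsilon tK\delta/24}\ \ge\ 1-3n^{-\varepsilon/24}.
$$

Since $\bar\lambda\ge1/2$, any $t$ that attains the supremum in $m^*$ to within $\varepsilon K\delta/2$ satisfies (3.2). This choice does not depend on $m$. The next theorem shows that $m_c$ cannot be improved, whatever the running time.

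**Theorem 3.2.** *Suppose that either*

1. *$m\ge K\ge2$ and $n\ge2K$; or*
2. *(3.1) holds, $n\ge3K$ and $m\ge m_c+\varepsilon K\delta$.*

*Then every procedure fails to achieve exact recovery with probability at least $1/3$ under some model in $\mathcal G(n,K,p,q,m)$.*

For comparison with (1.1), we record a simpler sufficient condition.

**Corollary 3.3.** *There is a numerical constant $C$ such that, if*
$$
\delta\ge C\Big(\sqrt{\frac{p\log n}{K}}+\frac{\sqrt{nq}}K\Big)\qquad\text{and}\qquad m\le\frac{K\delta}2, \tag{3.3}
$$
*then exact recovery is achieved in polynomial time with probability at least $1-3/n$.*

*Proof.* Take $\varepsilon=1/4$ and $t=\sqrt{\log n/(Kp)}$. Since $\delta\le p$, condition (3.3) gives $t\le1$ and (3.1). For $t\le1$ we have $p_t\ge p(1-t/2)$ and $q_t\le q(1+t)$. Hence the left side of (3.2) is at least $K\delta-\frac52\sqrt{Kp\log n}\ge\frac34K\delta$. This gives both (3.2) and $m\le m_c-\varepsilon K\delta$. Finally, $tK\delta\ge C\log n$. ∎

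Thus the three terms of (1.1) involving $m$ or $\alpha$ can be replaced by $m/K$. Since $m_c\le2K\delta$, this order is optimal. The gain over (1.2) is a factor of order $np/(K\delta)\ge rp/\delta$. Two examples illustrate the exact threshold.

First, let $p=a\log n/K$ and $q=b\log n/K$, with fixed $a>b>0$ and $n/K=o(\log n)$. Then (3.1) holds for large $n$, and
$$
\frac{m_c}{\log n}\to\sup_{t>0}\frac{[a(1-e^{-t})-b(e^t-1)-1]_+}{t}.
$$
The limit is positive exactly when $\sqrt a-\sqrt b>1$, which is the known threshold without outliers. A logarithmic number of outliers is therefore tolerated everywhere above that threshold, and the optimal constant is the one displayed.

Second, let $p$ and $q$ be fixed and $K/\sqrt n\to\infty$. Then
$$
\frac{m_c}{K}\to\min\Big\{1,\ \frac{p-q}{\max\{1-p,\;q,\;1/2\}}\Big\}.
$$
For $K\asymp n^{3/4}$, an example considered by Cai and Li, the bound (1.2) is of order $n^{1/2}$, while the threshold is of order $n^{3/4}$. When $K$ is a large multiple of $\sqrt n$, (1.2) permits a bounded number of outliers, and Corollary 3.3 permits order $\sqrt n$.

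**Remark 3.1.** Step 2 remains accurate beyond the exact threshold. Suppose that (3.1) holds, that all sizes lie in $[K,\Lambda K]$, and that $m\le(1-7\gamma)K$. Lemmas 5.3(a), 5.4 and 5.6 show that, with probability at least $1-1/n$, Step 2 alone finds $r$ and recovers each community up to $3\gamma K$ inliers, even if $m\gg K\delta$. The rounding guarantee in Theorem 3.2 of Cai and Li (2015) requires $m<K/(2r+4)$ in addition to (1.1).

## 4. Discussion

The two terms in $m_c$ correspond to two attacks. About $m^*$ outliers suffice to make one inlier look equally attached to two communities. With $K$ outliers, the adversary can create overlapping communities that no single partition respects. Under (3.1), no attack does substantially better.

Condition (3.1) is not claimed to be statistically necessary. For constant densities it reads $K\gtrsim\sqrt n$, the familiar planted clique barrier, and we have not determined the threshold below it. Also, $m_c$ is a worst-case threshold over community sizes at least $K$. Our lower bound uses two sizes that differ by at most $m^*$, and the constant may be larger if all sizes are known to be exactly equal.

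The procedure differs from the SDP of Cai and Li, and we do not claim that their program attains $m_c$. Our constants are far too conservative for numerical use. It would be useful to have a single practical program that reaches the threshold without knowing $(K,p,q)$.

## 5. Proofs

### 5.1. Notation

For a matrix $M$ and a vector $y$, write $M(S,T)=\sum_{i\in S,j\in T}M_{ij}$ and $y(S)=\sum_{i\in S}y_i$. Let $\mathbf 1_S$ be the indicator vector of $S$, and let $\phi(i)$ be the label of the inlier $i$. On $I\times I$, define $X^*_{ij}=\mathbf 1\{\phi(i)=\phi(j)\}$ and
$$
W=A^0-qJ-\delta X^*,\qquad W^{\rm in}=W\circ X^*,\qquad W^{\rm out}=W-W^{\rm in}.
$$
After nodes have been removed, $I$, $O$ and these matrices are restricted to the remaining nodes.

The hypotheses of Theorem 3.1 imply
$$
m\le2K\delta,\qquad p_t-q_t\ge\varepsilon\delta/4,\qquad tK\delta\ge\log n,\qquad m\le(1-7\gamma)K. \tag{5.1}
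$$
The first three follow from (3.2), because $p_t-q_t\le\delta$. For the last, use $m\le2K\delta$ if $\delta<1/4$, and $m\le K-\varepsilon K\delta$ otherwise.

Since $Kp\le nq+K\delta$, condition (3.1) also makes $K\delta$ and $(K\delta)^2/(Kp)$ as large as we wish.

### 5.2. Preliminaries

**Lemma 5.1.** *For real matrices the following hold.*

1. *If $0\le M\le M'$, then $\|M\|\le\|M'\|$.*
2. *If $Z\succeq0$, then $\|M\circ Z\|\le\|M\|\max_iZ_{ii}$.*
3. *For vectors $a_i,b_j$, we have $|\sum_{i,j}M_{ij}\langle a_i,b_j\rangle|\le\|M\|(\sum_i\|a_i\|^2)^{1/2}(\sum_j\|b_j\|^2)^{1/2}$.*

The second statement is Schur's inequality; see Horn and Johnson (1991, Chapter 5). The other two follow from the definition of the operator norm.

**Lemma 5.2** (Bandeira and van Handel (2016), Corollary 3.12 and Remark 3.13). *Let $M$ be a symmetric matrix of dimension at most $n$ whose entries on and above the diagonal are independent, centered and bounded by $1$ in absolute value. Suppose that $\sum_j\mathbb EM_{ij}^2\le\sigma^2$ for all $i$. Then $\|M\|\le C_0(\sigma+\sqrt{\log n})$ with probability at least $1-n^{-3}$, where $C_0$ is a numerical constant.*

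### 5.3. Supporting lemmas

All the randomness in Theorem 3.1 is handled by the next lemma, which concerns only $A^0$.

**Lemma 5.3.** *Under the hypotheses of Theorem 3.1, the following hold with probability at least $1-2/n-e^{-\varepsilon tK\delta/24}$.*

*(a) $\|W^{\rm out}\|\le\theta\delta K/2$, and $\|W_{I_a\times I_a}\|\le\theta\delta l_a/(2\Lambda)$ for all $a$.*

*(b) $A^0(i,I_a)\ge l_ap_t-3K\delta$ for $i\in I_a$, and $A^0(i,I_a)\le l_aq_t+3K\delta$ for $i\in I\setminus I_a$.*

*(c) If $i\in I_a$, $b\ne a$ and $l_b\le\Lambda K$, then*
$$
\mu_{ib}:=\sum_{j\in I_a}(A^0_{ij}-\lambda)-\sum_{j\in I_b}(A^0_{ij}-\lambda)\ \ge\ m\bar\lambda+\varepsilon K\delta/8.
$$

*Part (a) alone holds with probability at least $1-1/n$ and needs only (3.1).*

*Proof.* For (a), apply Lemma 5.2 with $\sigma=\sqrt{nq}$ and with $\sigma=\sqrt{l_ap}\le(l_a/K)\sqrt{Kp}$. By the Chernoff bound with parameter $t$, each inequality in (b) fails with probability at most $e^{-3tK\delta}\le n^{-3}$. The diagonal term causes no loss, since $p\ge p_t$.

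For (c), we must avoid paying for a union bound over $b$. Put
$$
g=\varepsilon K\delta/24,\qquad \nu=n/K,\qquad u=\max\{t,\,g^{-1}\log\nu\}.
$$
By (3.1), $g\ge2$ and $g^2\ge\Lambda nq$. We claim that $\Lambda K(q_u-q_t)\le g$. This is trivial if $u=t$. Otherwise $e^u\le\sqrt\nu$, and
$$
q_u-q_t\le q\,\frac{e^u-1-u}{u}\le que^u\le\frac{q\sqrt\nu\log\nu}g\le\frac{nq}{Kg},
$$
which proves the claim.

Fix $i\in I_a$. Let $\xi_b=\sum_{j\in I_b}(A^0_{ij}-\lambda)$, and let $\xi$ be the maximum of $\xi_b$ over the indices $b$ in (c). Since $\lambda\ge q_t$ and $K\le l_b\le\Lambda K$,
$$
\mathbb Ee^{u\xi_b}=e^{ul_b(q_u-\lambda)}\le e^{u(K(q_t-\lambda)+g)}.
$$
There are at most $\nu\le e^{ug}$ such indices. Summing over them and applying Jensen's inequality gives
$$
\mathbb Ee^{t\xi}\le(\mathbb Ee^{u\xi})^{t/u}\le e^{t(K(q_t-\lambda)+2g)}.
$$
Moreover, $\xi_a$ is independent of $\xi$, and $\mathbb Ee^{-t\xi_a}\le e^{-tK(p_t-\lambda)}$. By Markov's inequality and (3.2),
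$$
\mathbb P(\xi_a-\xi\le m\bar\lambda+3g)\le e^{t(m\bar\lambda+5g-K(p_t-q_t))}\le e^{-tg}/n.
$$
A union bound over $i$ finishes the proof. ∎

If $\kappa\ge K$ and all remaining communities have size at most $\Lambda\kappa$, then (a) gives
$$
\|W^{\rm in}\|+\|W^{\rm out}\|\le\theta\delta\kappa. \tag{5.2}
$$

**Lemma 5.4.** *Suppose that (5.2) holds and $m\le\kappa$. Then there is $I'\subseteq I$ with $|I\setminus I'|\le\eta\kappa$ such that $E=(|H_{ij}-X^*_{ij}|)_{i,j\in I'}$ satisfies $\|E\|\le\eta\kappa$. Moreover, if $I'_a:=I_a\cap I'$ has at least $\eta\kappa$ elements, then*
$$
\frac1{|I_a'|^2}\sum_{j,j'\in I'_a}|(Q_{jj'}\cap I')\triangle I'_a|\le3\eta\kappa. \tag{5.3}
$$

*Proof.* By (1.3) and (5.2), the tuple
$$
(Z,U,F,F',L)=(X^*,\ \mathbf 1_I\mathbf 1_I^\top,\ W^{\rm in},\ W^{\rm out},\ 1),
$$
extended by zeros, lies in the cone defined by the first two lines of constraints in (2.1). With $w=\mathbf 1_O$ and $D=0$ it is feasible and has value at most $4\kappa^2$. Every optimizer therefore has $L\le4/\tau$.

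Now add this tuple to an optimizer. For $i\in I$ and $o\in O$, increase $D_{io}$ and $D_{oi}$ by $w_i$. Then set $w=0$ on $I$ and $D=0$ on $I\times I$. The result is feasible, so
$$
0\le\tau\kappa^2+2m\,w(I)-3\kappa\,w(I)-D(I,I).
$$
Hence $\kappa w(I)+D(I,I)\le\tau\kappa^2$. The set $I'=\{i\in I:w_i\le1/4\}$ thus omits at most $4\tau\kappa\le\eta\kappa$ inliers.

Restrict all matrices to $I\times I$, and put $Z'=U-Z$. By (1.3) and the constraints,
$$
\begin{aligned}
0&\le\delta\,Z\circ(J-X^*)\le W^{\rm out}\circ Z-F\circ(J-X^*),\\
0&\le\delta\,Z'\circ X^*\le F'\circ X^*-W^{\rm in}\circ(U-Z).
\end{aligned}
$$
The matrices $X^*$, $Z$ and $U$ are positive semidefinite. Lemma 5.1 therefore bounds both $\|Z\circ(J-X^*)\|$ and $\|Z'\circ X^*\|$ by $3L\theta\kappa$.

If $i,j\in I'$ and $H_{ij}=0$, then $Z'_{ij}+D_{ij}\ge1/4$. Consequently, on $I'\times I'$,
$$
E\le4\big(Z\circ(J-X^*)+Z'\circ X^*+\min(D,J)\big).
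$$
The last matrix has Frobenius norm at most $\sqrt{D(I,I)}\le\sqrt\tau\kappa$. So $\|E\|\le(96\theta/\tau+4\sqrt\tau)\kappa=\eta\kappa$.

Finally, for $j,j'\in I'_a$,
$$
|(Q_{jj'}\cap I')\triangle I'_a|\le E(j,I'_a)+E(j',I'_a)+\sum_{k\in I'}E_{jk}E_{j'k}.
$$
The average of the right side is at most $2\|E\|+\|E\|^2/|I'_a|$, which gives (5.3). ∎

We write $O'=V\setminus I'$, so that $|O'|\le m+\eta\kappa$.

### 5.4. Proof of Theorem 3.1

We work on the event of Lemma 5.3 and treat the three steps in order. The argument is deterministic, so it covers all choices of the adversary at once.

#### 5.4.1. Large communities

**Lemma 5.5.** *Each cluster removed in Step 1 meets $I$ in exactly one whole community. After Step 1, every remaining community has size less than $\Lambda K$.*

*Proof.* Assume inductively that, at the current scale $\kappa$, all remaining communities are intact and have size less than $2\kappa$. Then (5.2) holds. Since $\kappa\ge\Lambda K$, we also have $m\le3K\delta\le h$ and $|O'|\le2\gamma\kappa$. It suffices to prove two claims.

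*Claim 1. If some $l_a\ge\kappa$, then some candidate satisfies (2.2).*

By (5.3), there is a candidate $Q$ with $|Q\triangle I'_a|\le5\gamma\kappa$. Then $|Q|\ge\kappa/2$, and
$$
H(Q,Q)\ge|Q\cap I'_a|^2-\eta\kappa|Q|\ge\big((1-10\gamma)^2-2\eta\big)|Q|^2\ge0.9|Q|^2.
$$

*Claim 2. For any candidate satisfying (2.2), the set (2.4) meets $I$ in exactly one whole community.*

We have
$$
\sum_a|Q\cap I'_a|^2\ge H(Q,Q)-2|O'||Q|-\eta\kappa|Q|\ge0.8|Q|^2.
$$
Hence $|Q\cap I'_a|\ge0.8|Q|$ for some $a$, and $l_a\ge0.4\kappa$. Every $i\in(B\cap I')\triangle I'_a$ satisfies $E(i,Q\cap I'_a)\ge0.3|Q|$. There are at most $\|E\|^2/(0.09|Q|)\le23\eta^2\kappa$ such nodes, so $|B\triangle I_a|\le3\gamma\kappa$.

Take $v_i=\mathbf 1\{i\in I_a\}v_0$, and let $G$ equal $A^0$ on $I_a\times I_a$ and zero elsewhere. This point is feasible for (2.3), by (5.2) and Lemma 5.3(b). For an optimizer, put
$$
S=I\setminus I_a,\qquad\sigma=y(S),\qquad d=\sum_{j\in I_a}(1-y_j).
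$$
Optimality gives $d\le\sigma+m$. The constraints give
$$
\sum_{j\in I_a}(y_i-Y_{ij})+\sum_{j\notin I_a}Y_{ij}\le6\gamma\kappa\,y_i. \tag{5.4}
$$

Let $R=G-p_tY$. The constraints also give
$$
R(S,V)\ge-h\sigma,\qquad R(S,O)\le m\sigma\le h\sigma,\qquad R(S,S)\le h\sigma+\delta\,Y(S,S).
$$
For the remaining block, note that $y_i-Y_{ij}=\langle v_i,v_0-v_j\rangle$ and $\|v_0-v_j\|^2=1-y_j$. Using (1.3), Lemma 5.3(b), Lemma 5.1 and $\|W\|\le h$, we obtain
$$
\begin{aligned}
R(S,I_a)&\le\sum_{i\in S,\,j\in I_a}\big[(A^0_{ij}-p_t)y_i+(p_t-q-W_{ij})(y_i-Y_{ij})\big]\\
&\le\big(h-l_a(p_t-q_t)\big)\sigma+\delta\sum_{i\in S,\,j\in I_a}(y_i-Y_{ij})+h\sqrt{\sigma d}.
\end{aligned}
$$
Adding the three blocks and using (5.4) yields
$$
\big(l_a(p_t-q_t)-10h\big)\sigma\le h\sqrt{\sigma d}.
$$
By (5.1), $l_a(p_t-q_t)\ge0.1\varepsilon\kappa\delta\ge200h$, so $\sigma\le d/2$. Together with $d\le\sigma+m$, this gives $d\le2m$ and $\sigma\le m$. Hence $\|y-\mathbf 1_{I_a}\|_1\le4m\le4h$.

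By (1.3) and Lemma 5.3(b), the sum in (2.4) is therefore at least $l_a(p_t-q_t)/2-5h>0$ for $i\in I_a$. For $i\in S$ it is at most the negative of this number. ∎

#### 5.4.2. Approximate recovery of every community

**Lemma 5.6.** *Suppose that all remaining communities have sizes in $[K,\Lambda K]$, that $m\le(1-7\gamma)K$, and that (5.2) holds with $\kappa=K$. Then Step 2 keeps exactly one set per community. After relabeling, $|(\hat I_a\cap I)\triangle I_a|\le3s$ for every $a$.*

*Proof.* By Lemma 5.4, $|O'|\le m_0$ and $|I'_a|\ge m_0+5s$. Call a pair $(j,j')$ *good for $a$* if
$$
j,j'\in I'_a,\qquad H_{jj'}=1,\qquad|(Q_{jj'}\cap I')\triangle I'_a|\le s.
$$
Let $E'$ be the $0$–$1$ matrix on $I'\times I'$ that marks the within-community pairs that are not good and the between-community pairs with $H_{jj'}=1$.

By (5.3), at most $3\eta\Lambda^2K^2/\gamma$ pairs in each community violate the third condition. Bounding each diagonal block by its Frobenius norm gives $\|E'\|\le\eta K+\Lambda K\sqrt{3\eta/\gamma}$. With our constants, this implies
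$$
\|E'\|^2\le\frac{\gamma}{2\Lambda}\,s^2. \tag{5.5}
$$
In particular, every community has a good pair.

Call a set $T$ *complete for $a$* if $|I'_a\setminus T|\le s$, and *pure for $a$* if $|(T\cap I')\setminus I'_a|\le s$. For $S\subseteq\bar S$, define
$$
d_a=|(S\cap I')\setminus I'_a|+|I'_a\setminus\bar S|.
$$
For $a\ne b$, every node of $I'_a\cup I'_b$ outside $\bar S\setminus S$ is counted in $d_a$ or $d_b$. Hence
$$
d_a+d_b\ge2m_0+10s-|\bar S\setminus S|. \tag{5.6}
$$
Also, every pair that is good for $a$ satisfies
$$
d_a-s\le|S\setminus Q_{jj'}|+|Q_{jj'}\setminus\bar S|\le d_a+s+m_0.
$$
We deduce three properties of $\Gamma=\Gamma(S,\bar S,\rho)$.

*(P1) If $d_a\le\rho-m_0-s$, then $\Gamma$ is complete for $a$.* All pairs good for $a$ are joined. By (5.5), the number of $j\in I'_a$ with $E'(j,I'_a)>s$ is at most $\|E'\|^2\Lambda K/s^2\le s$. Each other node of $I'_a$ is joined to at least $|I'_a|-2s\ge m_0+s$ of these other nodes. So they all belong to $\Gamma$.

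*(P2) If $d_b>\rho+s$ for all $b\ne a$, then $\Gamma$ is pure for $a$.* Let $R=(\Gamma\cap I')\setminus I'_a$. Each $j\in R$ is joined to at least $s$ nodes of $\Gamma\cap I'$, and all these pairs are marked by $E'$. Thus
$$
|R|s^2\le\|E'\|^2|\Gamma\cap I'|\le\|E'\|^2(|R|+\Lambda K),
$$
and (5.5) gives $|R|\le s$.

*(P3) If $d_b>\rho+s$ for all $b$, then $\Gamma$ is empty.* The argument for (P2), with $R=\Gamma\cap I'$, shows that $\Gamma\subseteq O'$. Since $|O'|<m_0+s$, the set is empty.

Suppose now that a candidate $Q$ passes the test in Step 2. Consider first $S=\bar S=Q$. Since $T\ne\emptyset$, (P3) gives an $a$ with $d_a\le m_0+3s$. Then $d_b\ge m_0+7s$ for $b\ne a$, by (5.6). Hence $T$ is pure for $a$ and $\bar T$ is complete for $a$.

Next take $(S,\bar S)=(T,\bar T)$. We have just shown that $d_a\le2s$, and (5.6) gives $d_b\ge m_0+6s$ for $b\ne a$. Therefore the listed set $\Gamma(T,\bar T,m_0+3s)$ is both pure and complete for $a$.

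Conversely, let $Q$ come from a pair that is good for $a$. For $S=\bar S=Q$ we have $d_a\le s$, and $d_b\ge2m_0+9s$ for $b\ne a$. Thus $T$ is complete for $a$ and $\bar T$ is pure for $a$. It follows that $T\ne\emptyset$ and $|\bar T\setminus T|\le m_0+2s$. So $Q$ passes the test and contributes a set for community $a$.

Two listed sets for the same community differ in at most $m_0+4s$ nodes. Two sets for different communities differ in at least $2m_0+6s$ nodes. Hence exactly one set per community is kept. It has at most $2s$ errors on $I'$, and $|I\setminus I'|\le s$. ∎

#### 5.4.3. Exact recovery

**Lemma 5.7.** *Step 3 gives every remaining inlier its true label.*

*Proof.* Lemma 5.6 applies by Lemma 5.5 and (5.1). Suppose first that $\delta\ge\varepsilon/32$. For $i\in I_a$ and $b\ne a$,
$$
\sum_{j\in\hat I_a}(A_{ij}-\lambda)-\sum_{j\in\hat I_b}(A_{ij}-\lambda)\ge\mu_{ib}-m\bar\lambda-6s\ge\frac{\varepsilon K\delta}8-6\gamma K>0.
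$$

Now let $\delta<\varepsilon/32$, so that $m+3s\le\varepsilon K/12$. Take an optimizer of (2.5), and put
$$
x_{ic}=\|v_{ic}\|^2=\langle v_{ic},v_0\rangle,\qquad X_{ij}=\sum_c\langle v_{ic},v_{jc}\rangle\in[0,1].
$$
For inliers, define $e_i=\sum_{c\ne\phi(i)}x_{ic}$ and $e=\sum_{i\in I}e_i$. We show that $e=0$.

Replace $v_{ic}$ by $\mathbf 1\{i\in I_c\}v_0$ for all inliers, and keep the outlier vectors. In the last constraint of (2.5), at most $m+3s$ summands are now nonzero, and each is at most $\|v_{ia}\|^2$. The new point is therefore feasible. Let $X'$ be its matrix, which equals $X^*$ on $I\times I$.

For $i\in I$ and $o\in O$,
$$
X_{io}-X'_{io}=\sum_{c\ne\phi(i)}\langle v_{ic},\,v_{oc}-v_{o\phi(i)}\rangle\in[-e_i,e_i].
$$
So pairs involving outliers contribute at most $2m\bar\lambda e$ to $\langle A-\lambda J,X-X'\rangle$. By (1.3), the inlier pairs contribute at most $\langle A^0-\lambda J,X-X^*\rangle$. With $z_{ic}=v_{ic}-\mathbf 1\{i\in I_c\}v_0$, this equals
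$$
-2\sum_{i\in I}\sum_{c\ne\phi(i)}x_{ic}\,\mu_{ic}+\sum_c\sum_{i,j\in I}(A^0_{ij}-\lambda)\langle z_{ic},z_{jc}\rangle. \tag{5.7}
$$

We have $z_{ic}=v_{ic}$ for $c\ne\phi(i)$, and $z_{i\phi(i)}=-\sum_{c\ne\phi(i)}v_{ic}$. Hence $\sum_{i,c}\|z_{ic}\|^2=2e$. The last constraint of (2.5) and Lemma 5.6 give $\sum_{j\in I}|\langle v_{ia},z_{jc}\rangle|\le(\varepsilon K/12+3s)x_{ia}$, and so
$$
\sum_c\sum_{i,j\in I}|\langle z_{ic},z_{jc}\rangle|\le2(\varepsilon K/12+3s)\,e.
$$
The entries of $A^0-\lambda J-W$ are at most $\delta$ in absolute value. Bounding the $W$ part of (5.7) by Lemma 5.1 and using Lemma 5.3(c), we conclude that
$$
0\le\langle A-\lambda J,X-X'\rangle\le2eK\delta\Big(-\frac\varepsilon8+\theta+\frac\varepsilon{12}+3\gamma\Big).
$$
The factor in parentheses is negative, so $e=0$. ∎

Lemmas 5.3, 5.5 and 5.7 prove Theorem 3.1. The second probability bound in the theorem follows from $tK\delta\ge\log n$. ∎

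### 5.5. Proof of Theorem 3.2

#### 5.5.1. Overlapping communities

Arrange six blocks in a cycle, with sizes alternately $\lceil K/2\rceil$ and $\lfloor K/2\rfloor$. Join two nodes independently with probability $p$ if they lie in the same block or in consecutive blocks, and with probability $q$ otherwise.

Declaring two opposite blocks to be outliers gives a model with $K$ outliers and two communities of size $K$. The three resulting models have the same graph distribution. Any two consecutive blocks form a community in one of them. A partition that is correct for all three would therefore have only one class, which is correct for none. Thus the three failure probabilities sum to at least $1$, and case 1 follows.

In case 2 we may now assume that $m_c=m^*\le K$, since otherwise $m\ge K$.

#### 5.5.2. A least favorable degree profile

Let $\operatorname{kl}(x,p)$ denote the Kullback–Leibler divergence between Bernoulli distributions.

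**Lemma 5.8.** *There are real numbers $k_1,k_2\in[K,K+m^*]$ and $q\le y\le x\le p$ such that*
$$
k_1\operatorname{kl}(x,p)+k_2\operatorname{kl}(y,q)\le\log n, \tag{5.8}
$$
*and such that $u=k_1x-k_2y$ and $u'=k_2(1-y)-k_1(1-x)$ are nonnegative with $u+u'\le m^*$.*

*Proof.* In this proof $t$ is a variable, and $\lambda$ and $\bar\lambda$ depend on it as in Section 2. Put
$$
x=\frac{pe^{-t}}{1-p+pe^{-t}},\qquad y=\frac{qe^t}{1-q+qe^t}.
$$
Then $\operatorname{kl}(x,p)=t(p_t-x)$ and $\operatorname{kl}(y,q)=t(y-q_t)$. Let $t_0$ be the value at which $x=y$. For $0<t\le t_0$ we have $q_t<y\le x<p_t$. Define $k_1$ and $k_2$ as follows.

- Take $k_1=K$ if $p_t>1/2$, and $k_1=K(1-y)/(1-x)$ if $p_t<1/2$. Allow all intermediate values if $p_t=1/2$.
- Take $k_2=K$ if $q_t<1/2$, and $k_2=Kx/y$ if $q_t>1/2$. Allow all intermediate values if $q_t=1/2$.

At most one of $k_1,k_2$ exceeds $K$, and $u,u'\ge0$ in every case.

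The triples $(t,k_1,k_2)$ form a continuous path, along which the left side of (5.8) tends to $0$ as $t\to0$. If (5.8) holds at $t_0$, choose that point, where $u=u'=0$. Otherwise choose a point of the path at which (5.8) is an equality.

If $\lambda<1/2$ then $u'=0$, and if $\lambda>1/2$ then $u=0$. Moreover, $k_1>K$ implies $\lambda=p_t$, and $k_2>K$ implies $\lambda=q_t$. At the chosen point of equality, therefore,
$$
\begin{aligned}
\bar\lambda(u+u')&=(1-\lambda)u+\lambda u'=k_1(x-\lambda)+k_2(\lambda-y)\\
&=k_1(p_t-\lambda)+k_2(\lambda-q_t)-t^{-1}\log n\\
&=K(p_t-q_t)-t^{-1}\log n.
\end{aligned}
$$
Hence $u+u'\le m^*$. Finally, $|k_1-k_2|=|u-u'|\le m^*$. ∎

#### 5.5.3. An ambiguous inlier

Below, $o(1)$ denotes a quantity that tends to $0$, uniformly in the parameters, as $C_\varepsilon\to\infty$ with $\varepsilon$ fixed. Put $\beta=\varepsilon/100$, $h=\beta K\delta$ and $l_i=\lfloor k_i\rfloor\in[K,2K]$. Note that $l_1+l_2\le3K$.

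Take an SBM with densities $p,q$ and $\lfloor n/(3K)\rfloor$ pairs of communities, each pair having sizes $(l_1,l_2)$. In the first community of each pair, designate $b=\lfloor\beta K\rfloor$ *test nodes*. Their total number $M$ is at least $\beta n/12$. The adversary will find a test node with approximately the profile of Lemma 5.8, and then make its two communities indistinguishable.

*Finding the node.* Let $x'=(1-\beta)x+\beta p$ and $y'=(1-\beta)y+\beta q$. For a test node $v$, let $\mathcal E_v$ be the event that

- its number of non-test neighbors in its own community is within $h$ of $(l_1-b)x'$; and
- its number of neighbors in the paired community is within $h$ of $l_2y'$.

These events depend on disjoint sets of edges and have a common probability $\pi$.

Change the two relevant edge probabilities of $v$ to $x'$ and $y'$. Under this law, Chebyshev's inequality gives $\mathcal E_v$ probability at least $1-3Kp/h^2=1-o(1)$. By convexity and (5.8), its divergence from the original law is at most $(1-\beta)\log n$. The data processing inequality yields
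$$
(1-o(1))\log(1/\pi)\le(1-\beta)\log n+\log2.
$$
So $\pi\ge n^{-1+\beta/2}$ for large $C_\varepsilon$, and $(M\pi)^{-1}=o(1)$.

The adversary chooses $v$ uniformly among the test nodes for which $\mathcal E_v$ holds. The number $\mathsf N$ of these nodes is binomial with mean $M\pi$. Compare this with the *planted law*, in which a uniform test node $v$ is drawn first and the graph is conditioned on $\mathcal E_v$. The total variation distance between the two laws of the graph and $v$ is
$$
\tfrac12\,\mathbb E\big|\mathsf N/(M\pi)-1\big|\le(M\pi)^{-1/2}=o(1).
$$
We may therefore work under the planted law. There, the graph with $v$ deleted is an unconditioned SBM, independent of the edges at $v$.

*Adding the outliers.* Let $d_1$ and $d_2$ be the numbers of neighbors of $v$ in its own and the paired community. With probability $1-o(1)$, its number of test neighbors in its own community is within $h$ of $(b-1)p$. In that case
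$$
|d_1-k_1x|\le6h,\qquad|d_2-k_2y|\le6h. \tag{5.9}
$$
We condition on (5.9). Put
$$
\alpha=\lceil k_1x+6h\rceil,\qquad\alpha'=\lceil k_2(1-y)+6h\rceil.
$$
Since $u,u'\ge0$, the node $v$ has at most $\alpha$ neighbors and at most $\alpha'$ non-neighbors in each of the two communities.

The adversary enlarges both communities with outliers until $v$ has exactly $\alpha$ neighbors and $\alpha'$ non-neighbors in each. All other edges of these outliers are drawn independently, as for true members of the community. The number of outliers is
$$
2(\alpha+\alpha')-(l_1-1)-l_2\le u+u'+24h+7\le m^*+\varepsilon K\delta\le m.
$$
If no node was found or (5.9) fails, the adversary adds the same number of isolated nodes instead. The names of all nodes are assigned by an independent uniform permutation.

*Symmetry.* Let $\tilde I_1$ and $\tilde I_2$ be the two enlarged communities, with $v$ excluded. They are blocks of equal size in an SBM on $V\setminus\{v\}$. Independently of that graph, $v$ is joined to a uniform $\alpha$-subset of each. Hence, given the observed graph, the node $v$ and the unordered pair $\{\tilde I_1,\tilde I_2\}$, each of the two blocks is the one to which $v$ belongs with probability $1/2$.

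Consider any two hidden configurations that place $v$ in different blocks. The block $\tilde I_1$ contains $l_1-1$ inliers in one of them and $l_2$ inliers in the other. Since $u+u'\le K$,
$$
|\tilde I_1|=\alpha+\alpha'\le\tfrac12(k_1+k_2+u+u')+12h+2<l_1+l_2-1.
$$
Some node of $\tilde I_1$ is therefore an inlier in both configurations. It shares a community with $v$ in exactly one of them, so no partition is correct for both.

The conditional probability of success is thus at most $1/2$. Averaged over the permutation, the failure probability is at least $1/2-o(1)\ge1/3$. The same bound then holds for some fixed permutation. ∎
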